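# Anisotropic Bianchi Bulk Viscous Universes with Variable $\Lambda$ and Positive Variable $G$

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study non-tilted Bianchi universes of every type, containing a bulk viscous fluid with $p=\omega\rho$, when $G$ and $\Lambda$ depend on time. No law is imposed on $H$, $G$ or $\Lambda$, but $G$ and $\rho$ are required to be positive. For a viscosity coefficient growing as $H^d$, we prove that an anisotropic big bang exists in types I and V if and only if $d<\omega$, in types II, III, IV, VI, VII and VIII if and only if $d<3\omega+2$, and in type IX always. Hence the quadratic law $\zeta=\zeta_0+\zeta_1H+\zeta_2H^2$ allows no anisotropic type-V big bang for $\omega\le1$. For this law we give an exact type-V solution of infinite age which passes from deceleration to acceleration. For $\omega>0$ we also construct, in every type except I and V, anisotropic universes which evolve from a decelerating big bang to de Sitter expansion with $G$, $\Lambda$ and $\rho$ always positive.

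## 1. Introduction

Supernova observations show that the cosmic expansion is accelerating [1, 2]. The smallness of the required cosmological term has motivated models in which $\Lambda$ decays with time. A varying $G$ goes back to Dirac [3], and Lau [4] coupled the two variations so that matter remains conserved.

Bulk viscosity is another source of negative pressure, and it can alter the initial singularity. For constant $G$, Murphy [5] found a viscous Friedmann model of infinite age, and Belinskii and Khalatnikov [6] analysed viscous type-I models. Huang [7] showed that stiff type-I models with $\zeta\propto|\rho|^l$, $0<l<1$, begin with negative density. So a conflict between shear, viscosity and positive density is known when $G$ is constant. Viscosity laws depending on the Hubble parameter were considered by Meng and Ma [8], and a recent phase-space study with constant $G$ is [9].

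When $G$ and $\Lambda$ vary, the equations contain a free function, which is usually fixed by an ansatz. Baghel and Singh [10] treated type V with $\zeta$ linear in $H$, and Das and Ali [11] treated type I with $\zeta$ quadratic in $H$. Ali [12] combined the quadratic law in type V with the Ellis–Madsen form $H=m(1+a^{-n})$ [13]. That model passes from deceleration to acceleration, but its $G$ is reported to be negative, as it is in the sequel [14]. Tiwari et al. [15] integrated a viscous type-V model numerically with $G$ a power of the scale factor. Kotambkar et al. [16] studied type I with a prescribed scale factor. These works leave open whether some other choice of the free function gives a big bang with positive $G$ and $\rho$.

In this paper we decide that question for all choices of the free function and all Bianchi types. For $\zeta\sim H^d$ and $-1<\omega\le1$, an anisotropic big bang with $G>0$ and $\rho>0$ exists exactly in the following cases.

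| Bianchi type | General $d\ge0$ | Quadratic law, $\zeta_2>0$ |
|---|---|---|
| I, V | $d<\omega$ | never |
| II, III, IV, VI, VII, VIII | $d<3\omega+2$ | $\omega>0$ |
| IX | always | always |

Thus no change of ansatz can repair the big bang of [12] within type V. On the other hand, its Hubble law and its viscosity law can both be kept in every type except I and V. For that construction we borrow the idea of an isotropic singularity, developed for perfect fluids with constant $G$ in [17–19].

Section 2 gives the field equations and Sect. 3 the assumptions. The solutions and the classification are derived in Sect. 4. Sections 5 and 6 treat their physical properties and the statefinder parameters, and Sect. 7 concludes.

## 2. The Metric and Field Equations

We take
$$ds^2=-dt^2+h_{ij}(t)\,e^ie^j, \tag{1}$$
where the $e^i$ are left-invariant one-forms on a three-dimensional Lie group. The matrix $h_{ij}$ need not be diagonal. The average scale factor is $a\propto(\det h)^{1/6}$, and $H=\dot a/a$. The shear is defined by $\dot h_{ij}=2Hh_{ij}+2\sigma_{ij}$, with $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. We write $\nabla$, $\mathcal R$ and $S_{ij}$ for the connection, scalar curvature and trace-free Ricci tensor of $h$.

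The fluid has velocity $v=\partial_t$ and
$$T_{\mu\nu}=(\rho+\bar p)v_\mu v_\nu+\bar p\,g_{\mu\nu},\qquad \bar p=\omega\rho-3\zeta H. \tag{2}$$
The field equations
$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda(t)g_{\mu\nu}=8\pi G(t)T_{\mu\nu} \tag{3}$$
are equivalent to
$$3H^2=8\pi G\rho+\Lambda+\sigma^2-\tfrac12\mathcal R, \tag{4}$$
$$\dot H=-4\pi G(\rho+\bar p)-\sigma^2+\tfrac16\mathcal R, \tag{5}$$
$$\dot\sigma^i{}_j+3H\sigma^i{}_j=-S^i{}_j, \tag{6}$$
$$\nabla_i\sigma^i{}_j=0. \tag{7}$$
As in [4, 12], matter is conserved separately:
$$\dot\rho+3H(\rho+\bar p)=0. \tag{8}$$

Let a prime denote $d/dN$, where $N=\ln a$. The deceleration parameter is $q=-1-H'/H$. We put
$$\gamma=1+\omega,\qquad f(H)=3H\zeta(H),\qquad D=\sigma^2-\tfrac12\mathcal R,\qquad E=H^2-\tfrac13D. \tag{9}$$
Equation (6) gives $d(\sigma^2)/dt=-6H\sigma^2-\sigma^{ij}S_{ij}$. The variation formula for scalar curvature, together with (7), gives $\dot{\mathcal R}=-2H\mathcal R-2\sigma^{ij}S_{ij}$. Hence
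$$D'=-2D-4\sigma^2. \tag{10}$$
Equations (8), (5) and (4) now become
$$\rho'=3\,[f(H)-\gamma\rho], \tag{11}$$
$$3E'=8\pi G\rho',\qquad \Lambda=3E-8\pi G\rho. \tag{12}$$
The complete system is therefore (6), (7), (11) and (12). It implies the usual relation $8\pi\rho\dot G+\dot\Lambda=0$.

In types I–VIII one has $\mathcal R\le0$ [20, 21], so $0\le\sigma^2\le D$. By (10), $-6D\le D'\le-2D$. If the shear is nonzero at one instant, it follows that $D>0$ at all times and that
$$D\ge c\,a^{-2}\quad\text{for small }a,\qquad c>0. \tag{13}$$

In types I and V every left-invariant metric has constant curvature [20]. Then $S_{ij}=0$, and
$$\sigma^2=\frac{k^2}{a^6},\qquad D=\frac{k^2}{a^6}+\frac{3\alpha^2}{a^2}, \tag{14}$$
with constants $k$ and $\alpha$, where $\alpha=0$ in type I. For any $H(a)>0$, equations (6), (7) and (14) are satisfied by
$$ds^2=-dt^2+a^2\left[dx^2+e^{2\alpha x}\left(e^{-2k\psi}dy^2+e^{2k\psi}dz^2\right)\right],\qquad \psi=\int\frac{da}{a^4H}. \tag{15}$$

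## 3. Basic Assumptions of the Model

We assume $\omega>-1$. The coefficient $\zeta(H)$ is smooth for $H>0$, and the viscous stress increases with the expansion rate:
$$\zeta>0,\qquad f_H\equiv\frac{df}{dH}>0. \tag{16}$$
We say that $\zeta$ has exponent $d\ge0$ if $\zeta/H^d$ has a finite positive limit as $H\to\infty$. The main example is
$$\zeta=\zeta_0+\zeta_1H+\zeta_2H^2 \tag{17}$$
with non-negative coefficients, not all zero. Its exponent is its degree.

A smooth solution defined for $0<a<a_+\le\infty$ is called *admissible* if
$$H>0,\qquad \rho>0,\qquad G>0.$$
The sign of $\Lambda$ is not restricted. The solution is *anisotropic* if $\sigma\not\equiv0$. It has a *big bang* if its age $\int_0da/(aH)$ is finite.

The criteria below involve the integrals
$$I_\nu=\int_1^\infty\zeta(H)\,H^{-3\gamma/\nu}\,dH,\qquad \nu=1,3. \tag{18}$$
For exponent $d$, the integral $I_3$ converges exactly when $d<\omega$, and $I_1$ exactly when $d<3\omega+2$.

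## 4. Solution of the Field Equations

### 4.1 The general solution

By (11), $(a^{3\gamma}\rho)'=3a^{3\gamma}f(H)>0$. So $\rho$ is positive down to $a=0$ if and only if
$$\rho=a^{-3\gamma}\,[C+3J(a)],\qquad J(a)=\int_0^af(H(b))\,b^{3\gamma-1}db<\infty,\qquad C\ge0. \tag{19}$$

If $H$ is strictly decreasing, then $3\gamma J>a^{3\gamma}f(H)$, and so $\rho'<0$. Equation (12) then gives a test, valid in every Bianchi type:

**(T)** *A solution of (6) and (7) with $H>0$ and $H'<0$ is the metric of an admissible solution if and only if $J<\infty$ and $E'<0$. Every $C\ge0$ is then allowed.*

Now let $H$ be arbitrary, and consider an admissible solution on an interval where $D>0$. At a zero of $\rho'$, (12) gives $E'=0$. Hence $(H^2)'=D'/3<0$ there, by (10). Differentiating (11) at that point, we find
$$\rho''=3f_HH'<0. \tag{20}$$
Every critical point of $\rho$ is thus a non-degenerate maximum. Two maxima would enclose a minimum, so there is at most one.

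If $D>0$ throughout, only two cases remain. Either $\rho'<0$ everywhere, or $\rho'>0$ near $a=0$. In the second case $\rho$ is bounded near $a=0$, which forces $C=0$. Since $E'$ is a positive multiple of $\rho'$, this proves necessity in the following statement.

**Result 1.** *A solution of (6) and (7) with $H>0$ and $D>0$ is the metric of an admissible solution if and only if $J<\infty$ and one of the following holds.*

*(a) $E'<0$ everywhere. Then $C\ge0$ is arbitrary.*

*(b) $E'>0$ near $a=0$, the zeros of $E'$ are simple, and $E'$ has the same sign and the same zeros as $f(H)-3\gamma a^{-3\gamma}J$. Then $C=0$, and there is at most one zero.*

*In both cases $\rho$, $G$ and $\Lambda$ are given by (19) and (12).*

For sufficiency in case (a), note that $(H^2)'=E'+D'/3<0$ and apply (T). In case (b) we have $H'<0$ at a common zero, so that zero of $\rho'$ is simple by (20). The quotient $E'/\rho'$ is then smooth and positive. Result 1 covers all anisotropic solutions of types I–VIII.

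As a first application, take the law used in [12],
$$H=m(1+a^{-n}),\qquad a^n=e^{mnt}-1,\qquad m>0,\quad n>1. \tag{21}$$
In type V it gives
$$-\tfrac12E'=nm^2\left(a^{-n}+a^{-2n}\right)-k^2a^{-6}-\alpha^2a^{-2}. \tag{22}$$
For $k\alpha\ne0$, positivity of (22) requires $n\ge3$ at small $a$ and $n\le2$ at large $a$. By (T), no choice of the constants makes the anisotropic type-V model (21) admissible.

### 4.2 The obstruction to a big bang

Consider an admissible solution with $D\ge ca^{-2\nu}$ for small $a$, where $c>0$, and suppose that $I_\nu=\infty$. Then $f$ is unbounded, so $f(H)\to\infty$ as $H\to\infty$. By (20), $\rho'$ has a fixed sign on some interval $0<a\le a_1$.

Suppose that this sign is negative. Then $E\ge E(a_1)$ by (12). Since $H^2=E+D/3$, we get $H\ge\tilde c\,a^{-\nu}$ for small $a$, with $\tilde c>0$. But the substitution $H=\tilde c\,b^{-\nu}$ gives
$$\int_0 f(\tilde c\,b^{-\nu})\,b^{3\gamma-1}db=\text{const}\times\int^\infty\zeta(H)H^{-3\gamma/\nu}dH=\infty .$$
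Thus $J=\infty$, contrary to (19).

Hence $\rho'>0$, and $0<\rho\le\rho_1=\rho(a_1)$ on the interval. Integrating (11), we obtain
$$\int_N^{N_1}f(H)\,dN\le\gamma\rho_1(N_1-N)+\tfrac13\rho_1. \tag{23}$$
So $f(H)\le4\gamma\rho_1$ on at least half of every sufficiently long interval $[N,N_1]$. On this set of infinite measure $H$ is bounded by a constant. The age $\int dN/H$ is therefore infinite.

Along the same set $E=H^2-D/3\to-\infty$. Since $E$ is monotone, $E\to-\infty$ as $a\to0$, and so does $\Lambda<3E$. Finally,
$$3\,[E(a_1)-E(a)]=8\pi\int_{\rho(a)}^{\rho_1}G\,d\rho,$$
and the range of integration is bounded. So $G$ cannot be bounded.

**Result 2.** *Suppose that $D\ge ca^{-2\nu}$ near $a=0$, with $c>0$, and that $I_\nu=\infty$. Then an admissible solution has infinite age. As $a\to0$ its density is bounded, $\Lambda\to-\infty$, and $G$ is unbounded.*

By (14) and (13), the hypothesis on $D$ holds for anisotropic solutions with $\nu=3$ in types I and V, and with $\nu=1$ in all of types I–VIII.

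### 4.3 Exact solutions of types I and V

First let $I_3<\infty$. For any $k\neq0$ and any $\alpha$, take the metric (15) with
$$H=m+\beta_2a^{-2}+\beta_3a^{-3},\qquad m>0,\quad\beta_2=\frac{\alpha^2}{2m},\quad\beta_3=\frac{|k|}{\sqrt3}. \tag{24}$$
Then
$$-HH'=H\left(2\beta_2a^{-2}+3\beta_3a^{-3}\right)>\alpha^2a^{-2}+k^2a^{-6},$$
so $E'<0$. For small $a$ we have $H\le2\beta_3a^{-3}$, and the substitution of Sect. 4.2 shows that $J<\infty$. The solution is admissible by (T), and its age is finite. The parameter $q$ has the sign of $\beta_2a^{-2}+2\beta_3a^{-3}-m$, so it changes once from positive to negative.

Next let $\zeta$ be any law satisfying (16). Take (15) with
$$H=m+\mu\,\mathrm{sech}^2N=m+\frac{4\mu a^2}{(1+a^2)^2},\qquad \mu\ge5m>0,\qquad C=0. \tag{25}$$
Here $H$ is bounded, so $J<\infty$ and the age is infinite.

The function $Z=a^{3\gamma}\rho'/3=a^{3\gamma}f(H)-3\gamma J$ tends to zero as $a\to0$, and $Z'=a^{3\gamma}f_HH'$. So $Z$ is positive for $a\le1$ and strictly decreasing for $a>1$. It must become negative, because (19) shows that $\rho\to f(m)/\gamma$ at both ends of the evolution. Hence $\rho'$ has exactly one zero $a_*>1$. This number does not depend on $k$ or $\alpha$.

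Put $\chi=4a^4/(1+a^2)^2$ and $T=\tanh N$. Both are increasing functions of $a$, and direct differentiation gives
$$-\tfrac12a^6E'=\Psi(a)-k^2,\qquad \Psi=a^4\left(2\mu m\chi T-\alpha^2\right)+2\mu^2a^2\chi^2T. \tag{26}$$
Choose
$$\alpha^2\le2\mu m\,\chi(a_*)T(a_*),\qquad k^2=\Psi(a_*)>0. \tag{27}$$
Each of the two terms of $\Psi$ is non-negative at $a_*$, and each is strictly increasing wherever it is non-negative. Thus $\Psi-k^2$ has the sign of $a-a_*$, and its zero is simple. Case (b) of Result 1 applies.

Moreover $Hq=\mu(1-T^2)(2T-1)-m$. At $T=3/4$ this equals $7\mu/32-m>0$, while $q\to-1$ as $a\to\infty$. Together with Result 2, we have shown the following.

**Result 3.** *Types I and V have an admissible anisotropic big bang if and only if*
$$\int_1^\infty\zeta(H)\,H^{-1-\omega}dH<\infty,$$
*and (24) is then an example. Whether or not the integral converges, (15), (25) and (27) give admissible anisotropic solutions on $0<a<\infty$. These have infinite age and a decelerating era followed by de Sitter expansion.*

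### 4.4 Big-bang solutions of the other types

Let the type be neither I nor V, and let $\zeta$ have exponent $d<3\omega+2$. We adopt (21) with
$$1<n<\min\left\{2,\ \frac{3\gamma}{1+d}\right\}. \tag{28}$$

Types I and V are the only ones in which $[X,Y]$ always lies in the span of $X$ and $Y$ [20]. So our Lie algebra has a basis $X$, $Y$, $[X,Y]$. Declare $\delta X$, $\delta Y$, $\delta^2[X,Y]$ orthonormal. As $\delta\to0$ the structure constants tend to those of the Heisenberg algebra, whose Ricci eigenvalues are $-\frac12,-\frac12,\frac12$. By this argument of Milnor [20], there are left-invariant metrics $g_0$ with $S(g_0)\ne0$. Fix any one of them.

We seek $h=\varepsilon^{-1}a^2g$, with $\varepsilon>0$ small and $g\to g_0$ as $a\to0$. Write $Q=\dot g/2$, so that the mixed shear tensor is $g^{-1}Q$. The covariant tensor $S$ is unchanged by a rescaling of the spatial metric. Hence (6) reads
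$$\frac{d}{dt}(a^3Q)=2a^3Qg^{-1}Q-\varepsilon a\,S(g). \tag{29}$$
With $Q=\varepsilon P/(a^2H)$, it suffices to solve
$$g(a)=g_0+2\varepsilon\int_0^a\frac{P(b)}{b^3H(b)^2}\,db, \tag{30}$$
$$P(a)=\frac1a\int_0^a\frac{H(a)}{H(b)}\left[\frac{2\varepsilon\,Pg^{-1}P}{b^2H(b)^2}-S(g)\right]db, \tag{31}$$
where the matrices in the bracket are evaluated at $b$.

Since $n>1$, the law (21) satisfies
$$\frac{H(a)}{H(b)}\le1\ \ (b\le a),\qquad bH(b)\ge m,\qquad L=\int_0^\infty\frac{db}{b^3H^2}<\infty. \tag{32}$$
Consider the continuous symmetric matrix functions $P$ on $(0,\infty)$ with $\sup\|P\|\le K$, where $K=\|S(g_0)\|+1$. Equation (30) gives $\|g-g_0\|\le2\varepsilon LK$, and the map $P\mapsto g$ has Lipschitz constant $2\varepsilon L$.

Both $g^{-1}$ and $S(g)$ are smooth functions of $g$ near $g_0$. By (32), the right side of (31) therefore has norm at most $\|S(g_0)\|+O(\varepsilon)$, and its Lipschitz constant in $P$ is $O(\varepsilon)$. For small $\varepsilon$ it is a contraction of this ball into itself. Its fixed point is a smooth solution on the whole range $0<a<\infty$.

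We next check that the shear is trace-free and obeys (7). The trace of (6) shows that $a^3\,\mathrm{tr}(g^{-1}Q)$ is constant. Since $a^3Q=\varepsilon aP/H\to0$ as $a\to0$, the trace vanishes. So $a$ is indeed the average scale factor.

For $M_j=\nabla_i\sigma^i{}_j$, the variation formula for the connection gives
$$\dot M_j=\nabla_i\dot\sigma^i{}_j-\nabla_j(\sigma^2)=-3HM_j-\tfrac16\nabla_j\mathcal R-\nabla_j(\sigma^2)=-3HM_j .$$
Here we used (6), the contracted Bianchi identity and homogeneity. Thus $a^3M_j$ is constant. It is linear in $a^3Q$ with bounded coefficients, so it is zero, and (7) holds.

The shear is not identically zero, since otherwise (6) would give $S(g_0)=0$. The bounds on $g$ and $P$ give, uniformly in $a$,
$$\sigma=O\!\left(\frac{\varepsilon}{a^2H}\right),\qquad |\mathcal R|+|D|+|D'|=O\!\left(\frac{\varepsilon}{a^2}\right). \tag{33}$$
Since $1<n<2$, we also have
$$-(H^2)'=2nm^2\left(a^{-n}+a^{-2n}\right)\ge2nm^2a^{-2}. \tag{34}$$
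Hence $E'<0$ for small $\varepsilon$. Finally $J<\infty$, because $(1+d)n<3\gamma$. The test (T) now applies.

**Result 4.** *Let $d<3\omega+2$, and let the type be neither I nor V. For every $m>0$, every $n$ in (28), every non-Einstein $g_0$ and all sufficiently small $\varepsilon>0$, equations (21), (30) and (31) define an admissible anisotropic big-bang solution for all $t>0$. The constant $C\ge0$ is arbitrary.*

### 4.5 Type IX and the classification

In type IX, $D$ can be negative, and the obstruction can be avoided. Take $de^1=e^2\wedge e^3$ and its cyclic permutations, and
$$h=B^2\left[u^2(e^1)^2+(e^2)^2+(e^3)^2\right].$$
The Ricci eigenvalues are $u^2/2B^2$ and, twice, $(2-u^2)/2B^2$. Equation (7) holds identically. With $a^3=uB^3$, equation (6) reduces to
$$\frac{d}{dt}(B^3\dot u)=uB(1-u^2). \tag{35}$$
For any $\kappa>0$, substitution shows that a solution is
$$B=u^\kappa e^{-(1+2\kappa)u^2/4},\qquad \dot u=\frac{u}{\sqrt{1+2\kappa}\;B}. \tag{36}$$
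It starts from $u=0$ at a finite time, since $\int_0B\,du/u<\infty$.

The functions $u^\kappa H$ and $u^{2\kappa}E$ are smooth at $u=0$. Their values there are
$$\frac{1+3\kappa}{3\sqrt{1+2\kappa}}\qquad\text{and}\qquad\frac13\left[1+\frac{\kappa(2+3\kappa)}{1+2\kappa}\right],$$
and both are positive. So $H>0$, $H'<0$ and $E'<0$ for small $u$.

Also $H\sim\text{const}\cdot a^{-3\kappa/(1+3\kappa)}$. Given any exponent $d$, choose $\kappa$ so small that $(1+d)\kappa/(1+3\kappa)<\gamma$. Then $J<\infty$, and (T) gives an admissible anisotropic big bang on an interval $0<a<a_+$.

Combining this with Results 2–4, we obtain the classification.

**Result 5.** *Let $\omega>-1$, and let $\zeta$ satisfy (16) and have exponent $d\geq0$. An admissible anisotropic big-bang solution exists*

- *in types I and V if and only if $d<\omega$;*
- *in each of types II, III, IV, VI$_0$, VI$_h$, VII$_0$, VII$_h$ and VIII if and only if $d<3\omega+2$;*
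- *in type IX for every $d$.*

The criteria extend to $\zeta=\rho^l\hat\zeta(H)$ with $0\le l<1$, where $\hat\zeta$ satisfies the assumptions of Sect. 3. Indeed, $\hat\rho=\rho^{1-l}/(1-l)$ obeys (11) with $f=3H\hat\zeta$ and with $(1-l)\gamma$ in place of $\gamma$. Also $3E'=8\pi G\rho^l\hat\rho'$. So Result 5 holds with $\omega$ replaced by $(1-l)(1+\omega)-1$.

## 5. Physical and Geometrical Properties

Consider the solutions of Result 4 for the quadratic law (17), with $\zeta_2>0$, $0<\omega\le1$ and $1<n<\gamma$. Put $\xi=a^{-n}=(e^{mnt}-1)^{-1}$. Then $f(H)=\sum_{j=0}^3c_j\xi^j$, where
$$c_0=3m(\zeta_0+\zeta_1m+\zeta_2m^2),\qquad c_1=3m(\zeta_0+2\zeta_1m+3\zeta_2m^2),$$
$$c_2=3m^2(\zeta_1+3\zeta_2m),\qquad c_3=3\zeta_2m^3 .$$
Equations (19) and (12) give
$$\rho=\sum_{j=0}^3\frac{3c_j\,\xi^j}{3\gamma-jn}+C\xi^{3\gamma/n}, \tag{37}$$
$$8\pi G=\frac{6nm^2\xi(1+\xi)+D'}{-\rho'},\qquad \Lambda=3H^2-D-8\pi G\rho. \tag{38}$$
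The values of $c_1$ and $c_2$ correct two coefficients in Eq. (39) of [12].

The density decreases from infinity to $c_0/\gamma$. The expansion changes from deceleration to acceleration at $t=(\ln n)/mn$. By (33), $\sigma/H\to0$ both at the big bang and at late times. As $t\to\infty$,
$$8\pi G\to\frac{2m^2(3\gamma-n)}{c_1}>0,\qquad \Lambda\to3m^2-\frac{2m^2(3\gamma-n)\,c_0}{\gamma c_1}. \tag{39}$$

We now show that $\Lambda$ can be positive at all times. Choose $m$ with $\zeta_2m^2>\zeta_0$. Then
$$\eta\equiv\frac{Hf_H}{f}=2+\frac{\zeta_2H^2-\zeta_0}{\zeta}$$
has a lower bound $\eta_0>2$ on $H\ge m$.

The ratio $-\rho'/\rho$ is the mean of the exponents $0,n,2n,3n,3\gamma$, weighted by the terms of (37). The last exponent is the largest, and the factors $3/(3\gamma-jn)$ increase with $j$. Removing that term and these factors can only lower the mean. Hence
$$-\frac{\rho'}{\rho}\ge\frac{\sum jn\,c_j\xi^j}{\sum c_j\xi^j}=-\eta\,\frac{H'}{H}.$$
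By (33) and (34), $E'=2HH'[1+O(\varepsilon)]$ and $D=O(\varepsilon)H^2$. Since $8\pi G\rho=3E'\rho/\rho'$, we obtain
$$\Lambda\ge\left[3-\frac{6}{\eta_0}-O(\varepsilon)\right]H^2>0 \tag{40}$$
for small $\varepsilon$. Thus $G$, $\Lambda$ and $\rho$ are all positive throughout the evolution.

The variation of $G$ is essential here. Consider any admissible anisotropic big bang of types I–VIII with $\zeta_2>0$. A bounded density would give infinite age by (23), so (20) implies $\rho'<0$ near $a=0$ and $\rho\to\infty$. Equation (11) then gives $E\le H^2\le(\gamma\rho/3\zeta_2)^{2/3}$. Therefore $8\pi G=3\,dE/d\rho$ has no positive lower bound.

In types I and V the obstruction already appears at finite redshift. Set $a=1$ today, and fix $k$, $\alpha$ and the present values $H_0$, $\rho_0$. For $a\le1$ define
$$H_v^2=H_0^2+\tfrac13[D(a)-D(1)],\qquad \Phi(a)=a^{3\gamma}f(H_v(a))+3\gamma\int_a^1f(H_v(b))\,b^{3\gamma-1}db .$$
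Suppose that $H>0$, $G>0$ and $\rho+\bar p>0$ on $[a_1,1]$. Then $E\ge E(1)$, and so $H\ge H_v$. Integration of (11) gives $a^{3\gamma}(\rho+\bar p)\le\gamma\rho_0-\Phi(a)$. Hence, whatever $G(t)$ and $\Lambda(t)$ may be,
$$\Phi(a_1)<\gamma\rho_0. \tag{41}$$

This bound is optimal for the given data. With constant $G$ one has $H^2=H_v^2+\frac{8\pi}{3}G(\rho-\rho_0)$, and at $G=0$ this gives exactly $a^{3\gamma}(\rho+\bar p)=\gamma\rho_0-\Phi(a)$. Since $\Phi$ decreases with $a$, (41) makes the right side positive on all of $[a_1,1]$. By continuous dependence in (11), positivity persists for small $G>0$.

If $8\pi G\rho+\Lambda\ge0$ today, then $H_v\ge\sigma/\sqrt3$. For the quadratic law, an era with $\rho+\bar p>0$ can therefore extend from today back to redshift $z$ only if
$$\zeta_2\,\sigma_0^3\,(1+z)^{6-3\omega}<\sqrt3\,(1+\omega)\,\rho_0, \tag{42}$$
where $\sigma_0$ is the present shear and $1+z=1/a$.

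## 6. Statefinder Diagnostic

The statefinder pair [22] is
$$r=q(2q+1)-q',\qquad s=\frac{r-1}{3(q-\frac12)}.$$
It depends only on $H(a)$, so the solutions of Result 4 follow the curves computed in [12]. With $w=(1+a^n)^{-1}$,
$$q=nw-1,\qquad r=1+(n^2-3n)w+n^2w^2. \tag{43}$$
All these curves end at the $\Lambda$CDM point $(r,s)=(1,0)$.

Admissibility restricts where a trajectory can begin. Take the quadratic law with $\zeta_2>0$ and $0<\omega\le1$. If $q\ge\omega$ for all small $a$, then $H\ge\text{const}\cdot a^{-\gamma}$ and $J$ diverges. So if $q$ has an initial limit $q_i$, then $q_i\le\omega$, in any Bianchi type. Result 4 realizes every value $0<q_i<\omega$, so this bound is sharp.

In particular, viscous radiation with $\omega=1/3$ cannot start from the usual radiation value $q=1$. The curve $n=2$ drawn in [12] has $J<\infty$ only for $\omega>1$.

## 7. Conclusion

We have determined, for every Bianchi type, when a bulk viscous universe with variable $G$ and $\Lambda$ can have an anisotropic big bang with positive $G$ and $\rho$. The key fact is that the density has at most one critical point while $D>0$, however $G$ and $\Lambda$ vary.

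For the quadratic law with $\omega\le1$, every admissible anisotropic type-V universe has infinite age, and (25) is an exact example with late acceleration. For $\omega>0$, the history proposed in [12], from a decelerating big bang to de Sitter expansion, is realized with positive $G$, $\Lambda$ and $\rho$ in every type except I and V.

The results assume a non-tilted fluid with the first-order viscous pressure (2) and the condition (16). The metrics of Result 4 have small anisotropy and are given by a convergent iteration. For $d\ge3\omega+2$, the type-IX solutions are constructed only near the singularity. Tilted fluids, causal viscosity and comparison with data are not treated.
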